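# Short Hardness Proofs for Stable Matching with Uncertain Linear Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aziz, Biró, Gaspers, de Haan, Mattei and Rastegari proved that, when ties are broken uniformly at random, it is NP-hard to find the matching most likely to be stable, even if only one side has ties. Their proof starts from a PCP-based inapproximability theorem. We give a direct reduction from Vertex Cover in which the stability probability of every matching can be read off exactly. All men have the same strict list, and every tie has length two. We also give short proofs of their three other hardness theorems, which concern the lottery and joint probability models.

## 1 Introduction

In the *Stable Marriage problem* [5], $n$ men and $n$ women rank one another, and we seek a matching from which no man and woman would both like to deviate. Aziz et al. [1,2] let the rankings be random and asked for a matching that is stable with the largest probability. They proved this problem NP-hard even when the only randomness is in the breaking of ties on one side [1, Theorem 9]. We regard this as their main theorem, and our aim is to simplify its proof.

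The proof in [1] uses the $21/19$ gap theorem of Halldórsson et al. [6] for maximum weakly stable matchings, which rests on the work of Dinur and Safra [4] on approximating Vertex Cover. It pads the gap instance with new agents and long ties, separates the two cases by probability estimates, and needs a further reduction to make the lists complete. Zhang and Yokoo [11], following the journal version [2], recently used the same gap and padding for a school choice model.

We need none of these steps. If the men share one list, then a stable matching is formed by letting the women choose in turn. With ties of length two, each tie that a woman actually has to resolve halves the probability of the outcome. The following example shows how one woman's choice can create or remove a tie for another. Parentheses mark a tie, and dots stand for the remaining candidates in a fixed strict order.

**Example 1.** Four men $m,m',a,b$ all rank four women in the order $x,y,z,f$. The list of $f$ is strict, and the other lists are
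$$x:\ (m\ \ m'),\dots\qquad y:\ m,\ a,\dots\qquad z:\ (a\ \ b),\dots$$
If $x$ takes $m$, then $y$ takes $a$ and $z$ takes $b$. This matching is stable with probability $1/2$. If $x$ leaves $m$, then $y$ takes him and $z$ must decide between $a$ and $b$. Each of the two resulting matchings is stable with probability $1/4$.

Our reduction has a woman $x$ for every edge of a graph, and women $y,z$ for every vertex.

### 1.1 Uncertainty Models

We use the three models of [1].

- **Lottery Model.** Each agent independently draws a linear order from an explicitly listed distribution.
- **Compact Indifference Model.** Each agent has a list with ties and independently draws a uniformly random linear extension of it.
- **Joint Probability Model.** The whole preference profile is drawn from an explicitly listed distribution.

### 1.2 Computational Problems

Let $p(\mu)$ be the probability that the matching $\mu$ is stable.

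- MatchingWithHighestStabilityProbability: find $\mu$ maximizing $p(\mu)$.
- StabilityProbability: given $\mu$, compute $p(\mu)$.
- IsStabilityProbabilityNon-Zero: given $\mu$, decide whether $p(\mu)>0$.
- ExistsCertainlyStableMatching: decide whether $p(\mu)=1$ for some $\mu$.

### 1.3 Results

The main result is Theorem 3, whose proof uses only Lemma 1 and the NP-hardness of Vertex Cover. Since [1] does not itself single out one theorem, we also reprove its other three hardness theorems at full strength. The four proofs can be read independently.

| Model and problem | Proof in [1] | Proof here |
|---|---|---|
| **Compact: highest stability probability is NP-hard** | Gap theorem of [6], long ties | Vertex Cover, ties of length two, one list for all men (Theorem 3) |
| Lottery: stability probability is #P-complete | #2SAT, two orders per agent | Counting bipartite independent sets, two orders per agent (Theorem 1) |
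| Lottery: non-zero probability is NP-complete | Exact cover, unboundedly many orders | 3SAT, three orders per agent (Theorem 2) |
| Joint: existence of a certainly stable matching is NP-complete | 3-Colorability, 16 profiles via Vizing's theorem | 3SAT, six profiles directly (Theorem 4) |

For the last problem, Miyazaki and Okamoto [9] and Chen, Niedermeier and Skowron [3] have shown that two profiles already give hardness. Theorem 4 is a short proof of the statement in [1] and does not reach their sharper bound.

## 2 Preliminaries

All our instances have complete lists and equally many men and women. They are therefore also instances of the versions that allow incomplete lists. A man and a woman *block* a matching $\mu$ if each prefers the other to his or her situation in $\mu$, where being single is worst. A matching without a blocking pair is *stable*. A single man and a single woman always block, so only perfect matchings can have $p(\mu)>0$. We write $\mu(c)$ for the partner of agent $c$. Inside a preference list, $[X]$ denotes the members of $X$ in a fixed strict order.

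A *vertex cover* of a graph $G$ is a set of vertices meeting every edge, and $\tau(G)$ is the least size of one. We use three classical facts.

- Finding a minimum vertex cover is NP-hard [8].
- 3SAT is NP-complete [8]. As usual, we take each clause to involve three distinct variables.
- Counting the independent sets of a bipartite graph is #P-complete [10].

## 3 General Results

When one side has a common list, stable matching reduces to serial dictatorship. This is well known (see [7] on such *master lists*), and it appears in an example in [1]. We record its probabilistic form.

**Lemma 1.** *In the lottery or compact indifference model, suppose that every man has the certain list $w_1,\dots,w_n$. For a perfect matching $\mu$, let $R_i$ be the set of men not matched to any of $w_1,\dots,w_{i-1}$. Then*
$$p(\mu)=\prod_{i=1}^n \Pr\big[\,w_i\text{ ranks }\mu(w_i)\text{ first among }R_i\,\big].$$

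*Proof.* The men who prefer $w_i$ to their partners are exactly those in $R_i\setminus\{\mu(w_i)\}$. Hence $w_i$ is in no blocking pair if and only if she ranks $\mu(w_i)$ first among $R_i$. For fixed $\mu$ this event depends only on her own order, so the $n$ events are independent. ∎

In the compact indifference model, call the best men of $R_i$ in the tied list of $w_i$ her *options*. Each option is equally likely to come first. Thus the matchings with $p(\mu)>0$ are exactly those obtained when $w_1,\dots,w_n$ in turn each take one of their options. For such a matching,
$$p(\mu)=\prod_{i=1}^n\frac1{\text{number of options of }w_i}.\tag{1}$$

## 4 Lottery Model

Both proofs in this section use private partners, as in [1]. Start with a set $A$ of men and a set $B$ of women, called *active*. Give each active agent $c$ a new partner $c'$ who certainly ranks $c$ first, and let $\mu$ match every $c$ to $c'$. For a set $X$ of active candidates of $c$, write $\langle X\rangle$ for the order $[X],c',\dots$.

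The new partners never block. So if each active agent $c$ draws $\langle X_c\rangle$, the blocking pairs are exactly the pairs $(m,w)\in A\times B$ with
$$w\in X_m\quad\text{and}\quad m\in X_w.\tag{2}$$

**Theorem 1.** *In the lottery model, computing StabilityProbability is #P-complete, and two orders per agent suffice for hardness.*

*Proof.* Let $H$ be a bipartite graph with sides $A$ and $B$. An isolated vertex only doubles the number of independent sets, so assume there is none. Each vertex $c$ draws $\langle N_H(c)\rangle$ or $\langle\emptyset\rangle$, each with probability $1/2$. By (2), $\mu$ is stable exactly when the vertices drawing their first order form an independent set. Hence $H$ has $2^{|A|+|B|}p(\mu)$ independent sets.

Membership in #P is meant up to the usual scaling. Write the probabilities of each agent $c$ over a common denominator $D_c$, so that $c$ draws one of $D_c$ equally likely tickets. Then $p(\mu)\prod_c D_c$ counts the tuples of tickets under which $\mu$ is stable, and each tuple can be tested in polynomial time. ∎

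**Theorem 2.** *In the lottery model, deciding IsStabilityProbabilityNon-Zero is NP-complete, and three orders per agent suffice for hardness.*

*Proof.* A possible profile under which $\mu$ is stable is a certificate. For hardness, let $A$ and $B$ be the variables and clauses of a 3SAT formula. A variable $x$ draws a uniform value $b\in\{0,1\}$ and uses $\langle F_{x,b}\rangle$, where $F_{x,b}$ is the set of clauses containing a literal falsified by $x=b$. A clause draws one of its three variables $x$ uniformly and uses $\langle\{x\}\rangle$.

By (2), a clause is in a blocking pair exactly when its literal on the variable it drew is false. So some draw makes $\mu$ stable if and only if the formula is satisfiable. ∎

## 5 Compact Indifference Model

We now prove the main theorem. Vertex Cover is also the starting point of [6], and the idea of penalizing a matching by making a woman face a tie is already in [1]. The common list is what allows us to count these penalties exactly, so that no gap is required.

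**Theorem 3.** *In the compact indifference model, solving MatchingWithHighestStabilityProbability is NP-hard. This remains true when all men have the same strict list and each woman has at most one tie, of length two.*

*Proof.* Let $G=(V,E)$ be a graph. For each edge $e=uv$, create men $m_{e,u},m_{e,v}$ and women $x_e,f_e$. For each vertex $v$, create men $a_v,b_v$ and women $y_v,z_v$. Every man has the list
$$[x_e:e\in E],\quad [y_v:v\in V],\quad [z_v:v\in V],\quad [f_e:e\in E].$$
Each $f_e$ has an arbitrary strict list; these women only balance the two sides. The other lists are
$$\begin{aligned}
x_e&:\ (m_{e,u}\ \ m_{e,v}),\ \dots &&(e=uv),\\
y_v&:\ [m_{e,v}:e\ni v],\ a_v,\ \dots\\
z_v&:\ (a_v\ \ b_v),\ \dots
\end{aligned}$$

By Lemma 1, we obtain every matching $\mu$ with $p(\mu)>0$ by letting the women choose in turn.

1. Each $x_e$ has two options. She takes one of the two men of $e$ and leaves the other. Let $S(\mu)$ be the set of vertices $v$ for which some $m_{e,v}$ is left. Every edge leaves a man, so $S(\mu)$ is a vertex cover.
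2. Each $y_v$ has one option. She takes some $m_{e,v}$ if $v\in S(\mu)$, and she takes $a_v$ otherwise.
3. Consequently $z_v$ has the two options $a_v,b_v$ if $v\in S(\mu)$, and the single option $b_v$ otherwise.
4. Each $f_e$ has one option, since her list is strict.

By (1),
$$p(\mu)=2^{-|E|-|S(\mu)|}.\tag{3}$$

Given any vertex cover $T$, each $x_e$ can leave a man $m_{e,v}$ with $v\in T$. Completing the choices gives a matching with $p(\mu)>0$ and $S(\mu)\subseteq T$. It follows from (3) that if $\mu$ maximizes $p$, then $S(\mu)$ is a minimum vertex cover. Both the instance and $S(\mu)$ are computable in polynomial time. ∎

Taking disjoint copies of the graph gives inapproximability as well.

**Corollary 1.** *Fix $\varepsilon\in(0,1)$. Under the restrictions of Theorem 3, it is NP-hard to find a matching whose stability probability is at least $2^{-n^{1-\varepsilon}}$ times the optimum. The same holds in the lottery model when the men are certain and each woman has at most two orders.*

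*Proof.* Let $s=2|V|+2|E|$ and $t=s^{\lceil1/\varepsilon\rceil}$. Apply the construction to $t$ disjoint copies of $G$. Then $n=st$ and $n^\varepsilon>s$, so $n^{1-\varepsilon}<t$. By (3), a matching with the stated guarantee has $|S(\mu)|<t\,\tau(G)+t$. In some copy, therefore, $S(\mu)$ is a minimum vertex cover of $G$. For the last claim, a list with one tie of length two is a uniform lottery over two orders. ∎

## 6 Joint Probability Model

We keep two devices from [1]: cyclic blocks, which go back to an example in [5], and the insertion of an outsider just above an agent's last choice within a block. Our arrangement needs neither an edge coloring nor a classification of the stable matchings of a block.

**Theorem 4.** *In the joint probability model, deciding ExistsCertainlyStableMatching is NP-complete, and six profiles suffice for hardness.*

*Proof.* A matching can be tested against each listed profile, so the problem is in NP. For hardness, take a 3SAT formula and write $\ell_C^0,\ell_C^1,\ell_C^2$ for the literals of clause $C$.

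Each clause or variable $B$ has a *block* of men $m_B^r$ and women $w_B^r$, indexed by $r\in\mathbb Z_3$ for a clause and by $r\in\mathbb Z_2$ for a variable. Give the pair $(m_B^r,w_B^s)$ the *label* $s-r$. The pairs with any one label form a perfect matching of the block. Put $m_C=m_C^0$ for a clause $C$, and $w_x=w_x^0$ for a variable $x$.

For each $(j,b)\in\mathbb Z_3\times\mathbb Z_2$, we build a profile $P_{j,b}$ of probability $1/6$ in two steps.

- Order the labels as $j+1,j+2,j$ in clause blocks and as $b,b+1$ in variable blocks. Men rank the candidates of their own block in this order of labels, and women in the reverse order. All other candidates come afterwards.
- Whenever $x=b$ falsifies $\ell_C^j$, *link* $m_C$ and $w_x$: move each of them, in the other's list, to a position between the last two candidates of that list's own block.

In $P_{j,b}$, the last own-block candidate of $m_C$ has label $j$, and that of $w_x$ has label $b$. So, for a matching within blocks, a linked pair $(m_C,w_x)$ blocks exactly when $m_C$ is matched with label $j$ and $w_x$ with label $b$. We show that the formula is satisfiable if and only if some matching is stable in all six profiles.

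($\Rightarrow$) Fix a satisfying assignment. Match each variable block with the label equal to its value, and each clause block with the label equal to the index of a true literal. No pair within a block can block, since men and women order the labels oppositely. A pair from different blocks can block only if it is linked. If a link $(m_C,w_x)$ blocked in $P_{j,b}$, then $x$ would have value $b$ and the chosen literal $\ell_C^j$ would be false, a contradiction.

($\Leftarrow$) Let $\mu$ be stable in all six profiles. In each profile, an agent's last own-block candidate ranks that agent first. Stability therefore gives the agent this candidate or a better one. So every pair of $\mu$ lies within a block or is linked in all six profiles. No pair is linked in both $P_{0,0}$ and $P_{0,1}$, since only one value falsifies a literal. Hence $\mu$ matches within blocks.

Assign to each variable $x$ the label with which $w_x$ is matched. Given a clause $C$, let $j$ be the label with which $m_C$ is matched, let $x$ be the variable of $\ell_C^j$, and let $b$ be its value. If $\ell_C^j$ were false, then $m_C$ and $w_x$ would be linked in $P_{j,b}$ and would block there. Thus every clause is satisfied. ∎

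Since a most probably stable matching can be tested against all six profiles, MatchingWithHighestStabilityProbability is NP-hard in this model too.

## 7 Future Work

On the instances allowed by Theorem 3, equation (1) shows that every matching with positive stability probability has $p(\mu)\ge2^{-n}$. Corollary 1 rules out an approximation factor of $2^{n^{1-\varepsilon}}$ unless P = NP. It would be interesting to find the best base $c$ for which a factor $c^n$ is achievable in polynomial time. Our arguments also do not address StabilityProbability in the compact indifference model with ties on both sides, which was left open in [1].

## References

1. H. Aziz, P. Biró, S. Gaspers, R. de Haan, N. Mattei and B. Rastegari. Stable matching with uncertain linear preferences. arXiv:1607.02917, 2016. Theorem numbers and comparisons refer to this version.
2. H. Aziz, P. Biró, S. Gaspers, R. de Haan, N. Mattei and B. Rastegari. Stable matching with uncertain linear preferences. *Algorithmica* 82(5):1410–1433, 2020.
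3. J. Chen, R. Niedermeier and P. Skowron. Stable marriage with multi-modal preferences. In *Proceedings of ACM EC*, 2018. arXiv:1801.02693.
4. I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. *Annals of Mathematics* 162(1):439–485, 2005.
5. D. Gale and L. S. Shapley. College admissions and the stability of marriage. *American Mathematical Monthly* 69(1):9–15, 1962.
6. M. M. Halldórsson, K. Iwama, S. Miyazaki and H. Yanagisawa. Improved approximation results for the stable marriage problem. *ACM Transactions on Algorithms* 3(3), 2007.
7. R. W. Irving, D. F. Manlove and S. Scott. The stable marriage problem with master preference lists. *Discrete Applied Mathematics* 156(15):2959–2977, 2008.
8. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations*, pages 85–103. Plenum, 1972.
9. S. Miyazaki and K. Okamoto. Jointly stable matchings. In *Proceedings of ISAAC*, LIPIcs 92, pages 56:1–56:12, 2017.
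10. J. S. Provan and M. O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. *SIAM Journal on Computing* 12(4):777–788, 1983.
11. Y. Zhang and M. Yokoo. Feature-based uncertainty model for school choice. arXiv:2602.12615, 2026.
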